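\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\PDD}{\mathsf{PDD}}
\newcommand{\PPD}{\mathsf{PPD}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\CSIT}{\mathsf{CSIT}}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\sloppy
\title{A Short Proof of the Degrees-of-freedom Theorems for the $3$-user MISO Broadcast Channel\\ with Hybrid CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-antenna transmitter serves three single-antenna receivers. It learns one channel instantaneously and the other two with delay. Amuru, Tandon and Shamai showed that the sum degrees of freedom $(\DoF)$ equal $5/3$, using a twelve-slot scheme with a separate subroutine for symbols wanted by two or three receivers. We give a six-slot scheme that needs no subroutine and is decoded by one rule: in each slot, any two of four signals determine the others. The same idea achieves their $9/5$ $\DoF$ for three antennas in five slots instead of ten. We also include their $9/4$ scheme, the treatment of noise and all the converses, so that their three theorems are proved in full.
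\end{abstract}

\section{Introduction}

Channel state information at the transmitter $(\CSIT)$ helps even when it is outdated. Maddah-Ali and Tse \cite{MAT} proved this for the multiple-input single-output (MISO) broadcast channel (BC). Their basic step is an exchange: when two receivers have each overheard an equation that the other needs, one transmission serves both.

Under hybrid $\CSIT$, each receiver reports its channel either instantaneously $(\mathsf{P})$ or with delay $(\mathsf{D})$, and a configuration is a word with one letter per receiver. For two receivers in configuration $\PD$, Maleki, Jafar and Shamai \cite{MJS} obtained $3/2$ $\DoF$ in two slots. For three receivers and three antennas, Mohanty and Varanasi \cite{MV} gave outer bounds and achieved $5/3$ $\DoF$ under $\PDD$.

The work closest to ours is that of Amuru, Tandon and Shamai \cite{ATS}. Their main theorem is that the sum $\DoF$ under $\PDD$ is exactly $5/3$ when there are two antennas. With three antennas they achieve $9/5$ under $\PDD$ and $9/4$ under $\PPD$. Lashgari, Tandon and Avestimehr \cite{LTA} later proved these two values optimal among linear schemes, and Buzuverov and Klein \cite{BK} studied the two-antenna channel with a configuration that varies in time. We know of no earlier shortening of the $\PDD$ schemes of \cite{ATS}.

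The $5/3$ scheme of \cite{ATS} treats the two delayed receivers symmetrically. Three phases generate five order $2$ symbols, each wanted by two receivers. A separate lemma delivers these by way of two order $3$ symbols. Altogether $20$ symbols are tracked through $12$ slots.

We give up the symmetry. The scheme is arranged to end with a single exchange between receivers $2$ and $3$ in which \emph{one of the two exchanged equations contains only symbols of receiver $1$}. The other equation is zero-forced at receiver $1$, so the exchange serves all three receivers. This removes the lemma on order $2$ symbols and halves both $\PDD$ schemes. These two schemes are our contribution. The $\PPD$ scheme and the converse method are known, and are included to make the proofs complete. Apart from basic properties of entropy, we use only Fano's inequality and the single-user coding theorem.

\section{System Model}

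In the $(M,3)$ MISO BC, receiver $k\in\{1,2,3\}$ observes
\begin{align}
y_k(t)=\mathbf{h}_k(t)\mathbf{x}(t)+z_k(t),\qquad \mathbf{x}(t)\in\mathbb{C}^M. \label{model}
\end{align}
The row vectors $\mathbf{h}_k(t)$ are i.i.d.\ over $k$ and $t$. Their law is an arbitrary continuous one (that is, it has a density) with finite second moment. The noises are i.i.d.\ $\mathcal{CN}(0,1)$. Receiver $k$ knows all channels and wants a uniform message $W_k$ of rate $R_k$. Messages, channels and noises are mutually independent.

The input $\mathbf{x}(t)$ may depend on the messages, on all past channels, and on the current channels of the $\mathsf{P}$ receivers. The power limit is $P$. Our schemes satisfy $|\mathbf{x}(t)|^2\le P$ in every slot, while our converses assume only $\sum_{t\le n}E|\mathbf{x}(t)|^2\le nP$ at block length $n$. The sum $\DoF$, written $\DoF(M,3)$, is the limit as $P\to\infty$ of the sum capacity divided by $\log P$. Logarithms are natural.

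\section{Main Results}

The following are the three theorems of \cite{ATS}.

\begin{Theo}\label{T1}
With two antennas and configuration $\PDD$,
\begin{align}
\DoF^{\PDD}(2,3)=\frac53 .
\end{align}
\end{Theo}

\begin{Theo}\label{T2}
With three antennas and configuration $\PDD$,
\begin{align}
\frac95\le \DoF^{\PDD}(3,3)\le\frac{17}{9}.
\end{align}
\end{Theo}

\begin{Theo}\label{T3}
With three antennas and configuration $\PPD$,
\begin{align}
\frac94\le \DoF^{\PPD}(3,3)\le\frac73 .
\end{align}
\end{Theo}

Section~\ref{sec:ach} proves the lower bounds, with schemes of six, five and four slots. Section~\ref{sec:conv} proves the upper bounds.

\section{Achievability Proofs}\label{sec:ach}

\subsection{Reduction to a noiseless channel}

The following standard fact lets us ignore noise and power.

\begin{Lem}\label{L1}
Suppose that in $T$ slots the transmitter sends linear functions of $N$ symbols, with coefficients determined by its $\CSIT$. Suppose that $m_k$ of the symbols belong to receiver $k$, where $m_1+m_2+m_3=N$, and that almost surely each receiver can recover its symbols linearly from its noiseless outputs. Then the sum $\DoF$ is at least $N/T$.
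\end{Lem}

\begin{IEEEproof}
Let the input be $V_t\mathbf{s}$, where $\mathbf{s}$ is the vector of symbols. Restrict each symbol to the disc of radius $\sqrt{P/N}$ and send $V_t\mathbf{s}/(1+\|V_t\|)$, which has power at most $P$. The receivers can undo this scaling. In the presence of noise, the decoder of receiver $k$ therefore returns $\mathbf{s}_k+D_k\mathbf{z}_k$, where $\mathbf{s}_k$ and $\mathbf{z}_k$ are its own symbols and noises and the matrix $D_k$ depends only on the channels.

Repeating the scheme gives each receiver a memoryless single-user channel whose state it knows. Uniform symbols have entropy $m_k\log(\pi P/N)$. Given the channels, the error has entropy at most $m_k\log(\pi e\|D_k\|^2)$. Hence the rate
\[
\frac{m_k}{T}\,E\left[\log^+\frac{P}{eN\|D_k\|^2}\right]
\]
is achievable. By Fatou's lemma, its ratio to $\log P$ has lower limit at least $m_k/T$.
\end{IEEEproof}

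Next we choose coordinates for $\PDD$. Knowing $\mathbf{h}_1(t)$, the transmitter picks an invertible matrix $B_t$ with $\mathbf{h}_1(t)B_t=(1,0,\dots,0)$ and sends $\mathbf{x}(t)=B_t[u\ v\ w]^T$. The entry $w$ is absent when $M=2$. Receivers $2$ and $3$ divide their outputs by the coefficient of $v$. In the rest of this section $y_k(t)$ denotes a noiseless, normalized output:
\begin{align}
\begin{aligned}
y_1(t)&=u,\\
y_2(t)&=\alpha_t u+v+\alpha'_t w,\\
y_3(t)&=\beta_t u+v+\beta'_t w.
\end{aligned}\label{normal}
\end{align}
Given $\mathbf{h}_1(t)$, the pair $(\mathbf{h}_2(t)B_t,\mathbf{h}_3(t)B_t)$ has a density. So, almost surely, the division is allowed and $\alpha_t,\beta_t,\alpha'_t,\beta'_t$ are nonzero and distinct. After slot $t$ the transmitter knows these numbers, and can compute $y_2(t)$ and $y_3(t)$ from the symbols.

The vectors $(1,0)$, $(0,1)$, $(\alpha_t,1)$, $(\beta_t,1)$ are pairwise linearly independent. This gives our decoding rule.

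\smallskip
\noindent\textbf{Rule.} \emph{In a slot without $w$, any two of $u,v,y_2,y_3$ determine all four.}
\smallskip

As an illustration, the $\PD$ scheme of \cite{MJS} sends $(u,v)=(a_1,a_2+b)$, so that receiver $2$ hears $p+b$ with $p=\alpha_1a_1+a_2$. It then sends $(p,0)$. From $p$, receiver $1$ obtains $a_2$ and receiver $2$ obtains $b$. Below, the symbols $a_i$, $b_i$, $c_i$ always belong to receivers $1$, $2$, $3$ respectively.

\subsection{Theorem~\ref{T1}: $5/3$ $\DoF$ in six slots $(\PDD,\ M=2)$}

Put
\[
p=\alpha_1a_1+a_2,\quad q=\alpha_2a_3+a_4,\quad r=\beta_3a_5+a_6 .
\]
The whole scheme is the following table. Each row uses only channel coefficients of earlier slots.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|l}
t&u&v&\text{consequence}\\ \hline
1&a_1&a_2+b_1&y_2(1)=p+b_1\\
2&a_3&a_4+b_2&y_2(2)=q+b_2\\
3&a_5&a_6+c_1&y_3(3)=r+c_1\\
4&r&c_2&\\
5&p&q&\\
6&y_3(5)&y_2(4)&
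\end{array}
\]

\noindent$\bullet$ \emph{Receiver $1$} hears the column $u$. By the rule, $p$ and $y_3(5)$ give $q$. From $a_1,a_3,a_5$ and $p,q,r$ it finds $a_2,a_4,a_6$.

\noindent$\bullet$ \emph{Receiver $2$} knows $y_2(4)$, so slot $6$ gives it $y_3(5)$. Slot $5$ then gives $p$ and $q$, and slots $1$ and $2$ give $b_1$ and $b_2$.

\noindent$\bullet$ \emph{Receiver $3$} knows $y_3(5)$, so slot $6$ gives it $y_2(4)$. Slot $4$ then gives $r$ and $c_2$, and slot $3$ gives $c_1$.

\smallskip
Thus $6+2+2$ symbols are delivered in $6$ slots, and Lemma~\ref{L1} yields $\DoF^{\PDD}(2,3)\ge5/3$.

\begin{remark}
Slots like the first four occur in \cite{ATS}, and so does slot $5$ with a further symbol superimposed. There, the overheard equation $y_2(4)$ is added to a mirror-image equation overheard by receiver $3$, and their sum is delivered as an order $2$ symbol. The whole construction is accordingly run in both orientations. Slot $6$ shows that the mirror image is unnecessary, because $y_2(4)$ can be exchanged directly for $y_3(5)$.
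\end{remark}

\subsection{Theorem~\ref{T2}: $9/5$ $\DoF$ in five slots $(\PDD,\ M=3)$}

With a third antenna, two slots suffice to set up $p,q,r$. Put
\begin{align*}
p&=\alpha_1a_1+a_2+\alpha'_1a_3,& q&=\tilde p+\alpha_2a_4+\alpha'_2a_5,\\
\tilde p&=\beta_1a_1+a_2+\beta'_1a_3,& r&=\beta_2a_4+\beta'_2a_5,
\end{align*}
and send the following rows, which again use only coefficients of earlier slots.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
t&u&v&w\\ \hline
1&a_1&a_2+b_1&a_3+b_2\\
2&a_4&y_3(1)&a_5\\
3&r&c_1&c_2\\
4&p&q&0\\
5&y_3(4)&y_2(3)&0
\end{array}
\]
The last two slots work exactly as in the six-slot scheme. They deliver $p,q$ to receivers $1$ and $2$, and $y_2(3)$ to receiver $3$.

\smallskip
\noindent$\bullet$ \emph{Receiver $1$} has $a_1,a_4,r,p,q$. It finds $a_5$ from $r$, since $\beta'_2\ne0$, and then $\tilde p$ from $q$. As $\alpha'_1\ne\beta'_1$, the values $p$ and $\tilde p$ give $a_2,a_3$.

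\noindent$\bullet$ \emph{Receiver $2$} solves for $b_1,b_2$ from
\[
y_2(1)-p=b_1+\alpha'_1b_2,\qquad y_2(2)-q=b_1+\beta'_1b_2 .
\]

\noindent$\bullet$ \emph{Receiver $3$} computes $r=y_3(2)-y_3(1)$ and solves for $c_1,c_2$ from
\[
y_2(3)-\alpha_3r=c_1+\alpha'_3c_2,\quad y_3(3)-\beta_3r=c_1+\beta'_3c_2 .
\]

Thus $5+2+2$ symbols are delivered in $5$ slots, and Lemma~\ref{L1} yields $\DoF^{\PDD}(3,3)\ge9/5$.

\subsection{Theorem~\ref{T3}: $9/4$ $\DoF$ in four slots $(\PPD,\ M=3)$}

This is the scheme of \cite{ATS}, with the symbol $c$ moved to the last slot. See \cite{LTA} for a scheme with any number of $\mathsf{P}$ receivers. Now choose $B_t$ so that also $\mathbf{h}_2(t)B_t=(0,1,0)$, and let receiver $3$ divide by the coefficient of $w$. In place of \eqref{normal} we have
\[
y_1(t)=u,\quad y_2(t)=v,\quad y_3(t)=\gamma_tu+\delta_tv+w,
\]
where $\gamma_t,\delta_t\ne0$ almost surely. Put
\begin{align*}
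p&=\gamma_1a_1+a_2,& q&=\delta_1b_1+b_2,\\
p'&=\gamma_2a_3+a_4,& q'&=\delta_2b_3+b_4,
\end{align*}
and send
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
t&u&v&w\\ \hline
1&a_1&b_1&a_2+b_2\\
2&a_3&b_3&a_4+b_4\\
3&p&q'&0\\
4&\gamma_3p-\delta_3p'&\delta_3q'-\gamma_3q&c
\end{array}
\]
Receiver $1$ obtains $a_1,a_3,p,p'$ from the column $u$, and hence all four $a_i$. Receiver $2$ likewise obtains all four $b_i$ from the column $v$. Receiver $3$ has $y_3(1)=p+q$, $y_3(2)=p'+q'$ and $y_3(3)=\gamma_3p+\delta_3q'$. It therefore knows the inputs
\[
u=y_3(3)-\delta_3y_3(2),\qquad v=y_3(3)-\gamma_3y_3(1)
\]
of slot $4$, and obtains $c$ from $y_3(4)$. Lemma~\ref{L1} yields $\DoF^{\PPD}(3,3)\ge9/4$.

\section{Converse Proofs}\label{sec:conv}

The upper bounds are stated without proof in \cite{ATS}, which refers to the degraded-channel arguments of \cite{MAT,MV}. We prove them by the direct entropy method of Vaze and Varanasi \cite{VV}, with auxiliary receivers in the spirit of \cite{MV}. From now on the outputs are the noisy ones in \eqref{model}.

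\subsection{Entropy bounds}

Fix a code of length $n$, with input sequence $X$ and output sequences $Y_k$. Form a list of $M$ receivers whose current channels the transmitter does not know. Start with receiver $3$, continue with receiver $2$ if it is delayed, and fill any remaining places with fictitious receivers. These have independent channels and noises with the same laws as the real ones. For Theorem~\ref{T1} the list is just $(3,2)$.

Let $\cH$ denote all the channels, and let $Y^{[j]}$ denote the outputs of the first $j$ listed receivers. For a set $U$ of messages, put
\begin{align*}
f_j(U)&=I(X;Y^{[j]}\mid U,\cH)\\
&=h(Y^{[j]}\mid U,\cH)-nj\log\pi e .
\end{align*}
The $o(\log P)$ terms below do not depend on $n$ or on the code.

\begin{Lem}\label{L2}
For every receiver $k$, every $U$ and $1\le j<M$,
\begin{align}
I(X;Y_k\mid\cH)&\le n\log P+n\,o(\log P),\label{ea}\\
I(X;Y_1,Y_2,Y_3\mid U,\cH)&\le f_M(U)+n\,o(\log P),\label{eb}\\
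f_{j+1}(U)/(j+1)&\le f_j(U)/j.\label{ec}
\end{align}
\end{Lem}

\begin{IEEEproof}
Let $P\ge1$, $Q_t=E[\,|\mathbf{x}(t)|^2\mid\cH]$ and $\xi_t=|\mathbf{h}_k(t)|^2+Q_t/P$. For each value of $\cH$, the Gaussian bound shows that the entropy of $y_k(t)$ exceeds $\log\pi e$ by at most
\begin{align}
\log\big(1+|\mathbf{h}_k(t)|^2Q_t\big)\le\log P+\xi_t .\label{gauss}
\end{align}
Also $\sum_tE\xi_t\le nC$, where $C=1+E|\mathbf{h}_k(1)|^2$. This proves \eqref{ea}, and shows that all the entropies below are finite.

The $M$ listed channel vectors at time $t$ are almost surely a basis. For an unlisted receiver $k$, let $\lambda$ be the coordinate vector of $\mathbf{h}_k(t)$ in this basis. Its law does not depend on $t$, $P$ or the code. The output $y_k(t)$ differs from the corresponding combination of the listed outputs by noise of variance $1+|\lambda|^2$. Use this fact when $|\lambda|^2\le\log P$, and \eqref{gauss} otherwise, to get
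\begin{multline*}
\tfrac1n h(Y_k\mid Y^{[M]},\cH)-\log\pi e\\
\le\log(1+\log P)+\Pr\big(|\lambda|^2>\log P\big)\log P+C .
\end{multline*}
The right side is $o(\log P)$. Adjoining the unlisted outputs to $Y^{[M]}$ by the chain rule gives \eqref{eb}.

For \eqref{ec}, fix $t$ and consider the first $j+1$ listed receivers. Condition on $U$, on $\cH$ and on their outputs before time $t$. The channels after time $t$ are independent of everything up to time $t$ and can be ignored. Since $\mathbf{x}(t)$ does not depend on the current channels of these receivers, permuting their current (channel, noise) pairs preserves the joint law. Hence the conditional entropy of any $i$ of their current outputs is a number $g_i(t)$ that depends only on $i$ and $t$. Conditioning reduces entropy, so $g_i(t)$ is concave in $i$. As $g_0(t)=0$, it follows that $g_{j+1}(t)/(j+1)\le g_j(t)/j$. Finally, the chain rule gives
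\begin{align*}
\textstyle\sum_t g_{j+1}(t)&=h(Y^{[j+1]}\mid U,\cH),\\
\textstyle\sum_t g_j(t)&\le h(Y^{[j]}\mid U,\cH),
\end{align*}
and \eqref{ec} follows.
\end{IEEEproof}

\subsection{Upper bounds in Theorems~\ref{T1}--\ref{T3}}

Take an achievable rate triple and put $d_k=R_k/\log P$. Write $\lesssim$ for an inequality that holds up to $n\,o(\log P)+o(n)$. Inequalities between the $d_k$ are obtained by letting $n\to\infty$, and hold up to a term that vanishes uniformly as $P\to\infty$.

Fano's inequality and Lemma~\ref{L2} give $d_k\le1$ and
\begin{align}
nR_3&\lesssim f_1(\emptyset)-f_1(W_3)\lesssim n\log P-f_1(W_3),\label{R3}\\
n(R_1+R_2)&\lesssim I(W_1,W_2;Y_1,Y_2\mid W_3,\cH)\nonumber\\
&\lesssim f_M(W_3)\le Mf_1(W_3).\nonumber
\end{align}
Therefore
\begin{align}
d_1+d_2+Md_3\le M.\label{main}
\end{align}

\noindent$\bullet$ \emph{Theorem~\ref{T1}.} Here $M=2$, and receivers $2$ and $3$ may be interchanged in \eqref{main}. Adding the two resulting inequalities to $d_1\le1$ gives $3(d_1+d_2+d_3)\le5$.

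\smallskip
\noindent$\bullet$ \emph{Theorem~\ref{T2}.} Here $M=3$ and $Y^{[2]}=(Y_3,Y_2)$. Fano's inequality and Lemma~\ref{L2} give
\begin{align*}
nR_1&\lesssim f_3(W_2,W_3)\le\tfrac32f_2(W_2,W_3),\\
nR_2&\lesssim I(W_2;Y^{[2]}\mid W_3,\cH)=f_2(W_3)-f_2(W_2,W_3).
\end{align*}
So $n(2R_1+3R_2)\lesssim3f_2(W_3)\le6f_1(W_3)$, and \eqref{R3} yields $2d_1+3d_2+6d_3\le6$. Add this to the same inequality with receivers $2$ and $3$ interchanged, and to $5d_1\le5$. The result is $9(d_1+d_2+d_3)\le17$.

\smallskip
\noindent$\bullet$ \emph{Theorem~\ref{T3}.} Adding $2d_1+2d_2\le4$ to \eqref{main} with $M=3$ gives $3(d_1+d_2+d_3)\le7$.

\smallskip
This completes the proofs of the three theorems.

\section{Conclusions}

The optimal $5/3$ $\DoF$ of the two-antenna $\PDD$ channel can be reached in six slots, with only $2\times2$ systems to solve at the receivers. The same two closing slots give $9/5$ $\DoF$ with three antennas in five slots, the fewest in which a whole number of symbols can yield that ratio. In both cases one exchange between the delayed receivers, arranged so that it also serves the instantaneous receiver, replaces the separate delivery stage for higher order symbols.

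\end{document}
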